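\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{clm}[thm]{Claim}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\sO}{\mathscr O}
\newcommand{\sT}{\mathscr T}
\newcommand{\sL}{\mathscr L}
\newcommand{\dd}{\mathrm d}
\newcommand{\rd}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}

\title{The Lipman--Zariski conjecture in low irregularity and low genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
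We show that a normal complex surface germ with free tangent sheaf is smooth if its irregularity is at most four, or if $p_g-g-b\le6$. The first bound is optimal: we construct a singular germ with free tangent sheaf and irregularity five. It has $p_g=12$ and $p_g-g-b=10$.
\end{abstract}

\maketitle

\section{Introduction}

The Lipman--Zariski conjecture predicts that a complex variety is smooth as soon as its tangent sheaf is locally free. By results of Lipman, Becker and Flenner~\cite{Lip65,Bec78,Fle88}, it is a question about normal surface singularities $(X,0)$. It holds for log canonical ones~\cite{Dru14,GK14}, but a recent preprint of OpenAI~\cite{OAI26} gives a counterexample. One would now like to know how far from being rational a counterexample has to be.

Let $f\colon Y\to X$ be a log resolution. Write $p_g$ for the geometric genus, $g$ for the sum of the genera of the exceptional curves and $b$ for the first Betti number of the dual graph. The \emph{irregularity}
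\[ q=\dim_\C\big(\Omega_X^{[1]}/f_*\Omega^1_Y\big)_0 \]
counts the $1$-forms on $X\setminus\{0\}$ that fail to extend to $Y$. One always has $q\le p_g-g-b$, see~\cite{SvS85,Wah85}. The conjecture holds for $q=0$ by an argument of van Straten and Steenbrink~\cite[(1.6)]{SvS85}. Graf~\cite[Thm.~1.1]{Gra18} proved it for $p_g\le1$, and for $p_g=2$ if the link is not a rational homology sphere. His proof only uses that $q\le1$. Bergner and Graf~\cite{BG20} extended the result to $p_g-g-b\le2$, which is the best bound known to us.

\begin{thm}[Lipman--Zariski conjecture in low irregularity and low genus]\label{main}
Let $(X,0)$ be a normal complex surface germ such that $\sT_X$ is free. Then $(X,0)$ is smooth in each of the following cases:
\begin{enumerate}
\item $q\le4$;
\item $p_g-g-b\le6$.
\end{enumerate}
\end{thm}

In particular the conjecture holds for $p_g\le6$, and for $p_g=7$ unless the link is a rational homology sphere. Our second result shows that the bound on $q$ cannot be improved.

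\begin{thm}[A counterexample of minimal irregularity]\label{example}
There is a singular normal complex surface germ with free tangent sheaf and
\[ q=5,\qquad p_g=12,\qquad g=2,\qquad b=0. \]
\end{thm}

\begin{rem}
For comparison, the singularity of~\cite{OAI26} has $g=21$, $b=0$ and $p_g\ge33$. By the two theorems, the least value of $p_g-g-b$ among counterexamples lies between $7$ and $10$. We do not determine it: the values $7$, $8$ and $9$ remain open.
\end{rem}

As in~\cite{Gra18,BG20}, the proof of Theorem~\ref{main} starts from the injectivity of the exterior derivative on non-extendable $1$-forms. The main new observation is that this map, although not $\sO_X$-linear, preserves annihilators. We also use an exceptional curve along which all vector fields are radial to leading order. A closely related degree argument is used by Corr\^ea~\cite[Thm.~A]{Cor26} to find dicritical components.

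The plan of the proof of Theorem~\ref{example} is that of~\cite{OAI26}: one reglues a negative line bundle over a curve so that two radial vector fields with common zeros can be completed to a frame. The invariants become small because we use an orbifold curve and two fields of different weights. No result of~\cite{OAI26} or~\cite{Cor26} is needed below.

\subsection*{A global corollary}
By~\cite[Rem.~1.5]{BG20}, if the conjecture holds for $p_g-g-b\le n$, then the hypothesis $h^0(X,\omega_X)\le2$ in~\cite[Cor.~1.3]{BG20} may be replaced by $h^0(X,\omega_X)\le n$. So Theorem~\ref{main} has the following consequence.

\begin{cor}[Surfaces with two twisted vector fields]
Let $X$ be a compact complex surface with $\sT_X$ locally free and $h^0(X,\omega_X)\le6$. Suppose that there are line bundles $\sL_1,\sL_2$ with zero real first Chern class and sections $v_i\in H^0(X,\sT_X\otimes\sL_i)$ that are independent at some point. Then $X$ is smooth.
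\end{cor}

\section{Notation and basic facts}

Let $(X,0)$ be a normal surface singularity with local ring $(R,\m)$, and let $f\colon Y\to X$ be a log resolution with reduced exceptional divisor $E=\sum E_i$. For a reflexive $p$-form $\alpha$ on $X$, we write $\nu_i(\alpha)$ for its order along $E_i$ as a meromorphic section of $\Omega_Y^p(\log E)$. Note that $\nu_i(\dd\alpha)\ge\nu_i(\alpha)$. A $\Q$-cycle $Z=\sum z_iE_i$ is \emph{anti-nef} if $Z\cdot E_i\le0$ for all $i$. In that case either $Z=0$ or all $z_i$ are positive.

\begin{fct}[{\cite[Cor.~1.4]{SvS85}, \cite[Sec.~3]{BG20}}]\label{SvS}
The exterior derivative induces an injection
\[ \Omega_X^{[1]}/f_*\Omega_Y^1\longrightarrow\omega_X/f_*\omega_Y(E), \]
and the target has dimension $p_g-g-b$. In particular, a reflexive $1$-form with at most logarithmic poles along $E$ is holomorphic on $Y$.
\end{fct}

\begin{lem}[Leading terms]\label{leading}
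Let $\Pi=\sum\pi_iE_i$ be a cycle and $\beta$ a section of $\Omega^1_Y(\log E)(\Pi)$. Suppose that $\Pi\cdot E_i<0$ and $\pi_i>0$. In coordinates with $E_i=\{t=0\}$ at a general point of $E_i$, write
\[ \beta=t^{-\pi_i}(A\dlog t+B\,\dd x). \]
Then $A(x,0)=0$. If $\nu_i(\beta)=-\pi_i$, then also $\nu_i(\dd\beta)=-\pi_i$.
\end{lem}

\begin{proof}
The function $A(x,0)$ represents the residue of $\beta$, a section of the line bundle $\sO_{E_i}(\Pi)$ of negative degree. The second statement follows from
$\dd\beta=t^{-\pi_i}(-\pi_iB+t\partial_tB-\partial_xA)\dlog t\wedge\dd x$.
\end{proof}

\begin{prp}[Comparison of poles]\label{poles}
Let $Z=\sum z_iE_i$ be an anti-nef $\Q$-cycle and $\beta$ a reflexive $1$-form. If $\nu_i(\dd\beta)\ge-z_i$ for all $i$, then $\nu_i(\beta)\ge-z_i$ for all $i$.
\end{prp}

\begin{proof}
For $Z=0$ this follows from Fact~\ref{SvS}. Otherwise, assuming $\beta\ne0$, put $\pi_i=-\nu_i(\beta)$ and suppose that $s=\max\pi_i/z_i>1$. The cycle $N=sZ-\sum\pi_iE_i$ is effective, and its support is not all of $E$. Choose $E_i$ outside the support, with $N\cdot E_i>0$ if $N\ne0$ and with $Z\cdot E_i<0$ if $N=0$. Lemma~\ref{leading} applies to $E_i$ and gives $\nu_i(\dd\beta)=-sz_i<-z_i$, a contradiction.
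\end{proof}

\section{Proof of Theorem~\ref{main}}

Assume that $(X,0)$ is singular and that $T=\sT_{X,0}$ is free. Fix a generator $\sigma$ of $\omega_X$. The map $v\mapsto\beta_v=\iota_v\sigma$ identifies $T$ with $\Omega^{[1]}_{X,0}$. Define the divergence by $\dd\beta_v=(\dv v)\sigma$. For $\varphi\in R$ we have
\[ \dd\varphi\wedge\beta_v=v(\varphi)\sigma,\qquad \dv(\varphi v)=\varphi\dv v+v(\varphi). \]
Put
\[ M=\{v\in T\mid\beta_v\in f_*\Omega_Y^1\},\qquad I=\{\varphi\in R\mid\varphi\sigma\in f_*\omega_Y(E)\}. \]
These do not depend on $Y$. We have $\dim T/M=q$ and $\dim R/I=p_g-g-b$, and $\dv\colon T/M\to R/I$ is injective.

\subsection*{Step 1: The irregularity}

\begin{clm}\label{ann}
For $\varphi\in R$ and $v\in T$, we have $\varphi v\in M$ if and only if $\varphi\dv v\in I$.
\end{clm}

\begin{proof}
Let $\varphi\ne0$. The first condition says that $\nu_i(\beta_v)\ge-\nu_i(\varphi)$ for all $i$, and the second says the same of $\dd\beta_v$. Apply Proposition~\ref{poles} to the anti-nef cycle $\sum\nu_i(\varphi)E_i$.
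\end{proof}

Let $\pi_i=\max_{v\in T}(-\nu_i(\beta_v))$ and $\Pi=\sum\pi_iE_i$. Since $q\ne0$ by~\cite[(1.6)]{SvS85}, the positive part $\Pi^+$ is nonzero. As $\Pi\cdot\Pi^+<0$, some component $E_0$ has $\pi_0>0$ and $\Pi\cdot E_0<0$. Put $a=-\nu_0(\sigma)$ and $k=a-\pi_0$. By Lemma~\ref{leading}, at a general point of $E_0$ each $v\in T$ has the form
\begin{equation}\label{radial}
v=s(x)t^k\cdot t\partial_t+t^{k+1}\cdot(\text{a field tangent to }E_0),\qquad
\dv v=(k-a)s(x)t^k+\cdots.
\end{equation}
Choose $v_1\in T$ for which $s\ne0$. Then $c_1=\dv v_1$ has order $k$, so $k\ge0$. Since $\sigma$ takes a unit value on a basis of $T$, formula~\eqref{radial} also gives $a>2k$.

Let $J=\{\varphi\in R\mid\nu_0(\varphi)>k\}$, so that $I\subset J\subset\m$. If $w\in M$, then $\beta_w$ is holomorphic on $Y$, and $\sigma(w,v)=\beta_w(v)\in J$ for all $v\in T$ by~\eqref{radial}. Hence
\begin{equation}\label{MJ}
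M\subset JT.
\end{equation}
In particular, $T/M$ is not cyclic. If $\dv v$ were a unit, then by Claim~\ref{ann} the field $v$ would generate a submodule of $T/M$ of dimension $\dim R/I\ge q$, that is, all of $T/M$. Therefore
\begin{equation}\label{qdelta}
\dv T\subset\m\qquad\text{and}\qquad q\le p_g-g-b-1.
\end{equation}

So under either hypothesis of the theorem we have $q\le5$. Now $c_1\in\m\setminus J$, while $q\ge2\dim R/J$ by~\eqref{MJ}. It follows that $\m=\C c_1\oplus J$. By~\eqref{radial} we have $\dv(\m T)\subset J$. Thus $v_1\notin\m T$, and there is $v_2\in T$ with $\sigma(v_1,v_2)=1$. Subtracting a constant multiple of $v_1$, we arrange that $c_2=\dv v_2\in J$. By~\eqref{MJ} and Claim~\ref{ann},
\[ c_1v_2\notin M,\qquad\text{hence}\quad c_1c_2\notin I,\qquad\text{hence}\quad c_2v_1\in JT\setminus M. \]
So $q>\dim T/JT=4$. This proves the first part of the theorem.

\subsection*{Step 2: An almost invariant curve}

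By~\eqref{qdelta}, it remains to exclude the case $q=5$, $p_g-g-b=6$. Then $\dv\colon T/M\to\m/I$ is bijective, and $JT/M$ is the line spanned by $c_2v_1$. In particular $\m JT\subset M$.

\begin{clm}\label{relation}
We have $c_2v_2\in M$ and $J^2\subset I$. Moreover, there are $v\in v_1+\C v_2$ and $c\in c_1+\C c_2$ such that
\begin{equation}\label{inv}
v(c)\in\lambda c^2+cJ+I,\qquad\text{where }\lambda=k/(k-a)\ne-1.
\end{equation}
\end{clm}

\begin{proof}
We use Claim~\ref{ann} repeatedly. Write $c_2v_2\equiv\mu c_2v_1$ modulo $M$, with $\mu\in\C$. Then $c_2(c_2-\mu c_1)\in I$, so $(c_2-\mu c_1)v_2\in M$, and $\mu=0$ by~\eqref{MJ}. Every $\varphi\in J$ is congruent modulo $I$ to $\dv w$ for some $w\in\C v_2+\m T$. Since $c_2w\in M$, we get $c_2\varphi\in I$ and then $\varphi v_2\in M$. So $J(\C v_2+\m T)\subset M$, which gives $J^2\subset I$.

Next let $w\in\m T$, and write $(\dv w)v_1\equiv\mu c_2v_1$ modulo $M$. Then $c_1(w-\mu v_2)\in M$, and again $\mu=0$ by~\eqref{MJ}. Hence $c_1\m T\subset M$. Thus $c_1$ annihilates the image $N\subset\m/I$ of $\m T/M$, which has the basis
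\[ c_1^2+v_1(c_1),\qquad c_1c_2+v_2(c_1),\qquad c_1c_2+v_1(c_2). \]
The functions $c_1^2$ and $c_1c_2$ span a plane $N_0\subset\m/I$, because $c_1v_1$ and $c_2v_1$ are independent modulo $M$. As $\dim\m/I=5$, the space $N$ is therefore the whole kernel of multiplication by $c_1$ on $\m/I$. It contains $N_0$, since $c_1^2v_i\in M$.

By~\eqref{radial}, the last two basis elements of $N$ have order greater than $2k$ along $E_0$, and so do all elements of $I$. Hence their span does not contain $c_1^2$, and it differs from $N_0$. So one of $v_2(c_1)$, $v_1(c_2)$ spans the line $N/N_0$. By changing either $v_1$ or $c_1$, we find $v$ and $c$ with $v(c)\in N_0$. Finally, $N_0$ is also spanned by $c^2$ and $cc_2$, and the coefficient $\lambda$ is read off from~\eqref{radial}. We have $\lambda\ne-1$ because $a>2k$.
\end{proof}

From now on let $\beta=\beta_v$ and $\beta'=\beta_{v_2}$. Then $\sigma=\beta\wedge\beta'$, $\dv v\in c+J$ and $\m=\C c\oplus J$.

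\subsection*{Step 3: A minimal model}

The germ $X$ is algebraic~\cite[Thm.~3.8]{Art69}. Running the $(K_Y+E)$-MMP over $X$, we get a dlt pair $(Y',E')$ with $K_{Y'}+E'$ nef over $X$. Along $E'$, this pair is either simple normal crossing or a quotient of $(\C^2,\{t=0\})$ by a cyclic group acting freely off the origin~\cite[Sec.~3.7, Thm.~4.15]{KM98}. We call the double points of $E'$ \emph{corners}. Blowing up a corner preserves these properties. After finitely many such blowups, at each corner $c$ is a monomial times a unit, and $\beta$ is a Laurent monomial times a nonvanishing logarithmic form.

Replace $Y$ by a log resolution of the quotient points of $Y'$, and put $a_i=-\nu_i(\sigma)$. The cycle $\sum_{E_i\subset Y'}a_iE_i\sim-(K_{Y'}+E')$ is anti-nef. Let $2Z=\sum2z_iE_i$ be its pullback to $Y$. Since $(Y',E')$ is log canonical, $a_i\le2z_i$ for all $i$, with equality for the components of $E'$. As $I\ne R$, we have $Z\neq0$.

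\begin{clm}\label{half}
We have $\nu_i(\beta')\ge-z_i$ for all $i$. If $z_i$ is an integer and $t$ is a local equation of $E_i$, then $t^{z_i}\beta'$ has zero residue along $E_i$.
\end{clm}

\begin{proof}
From $c_2^2\in I$ we get $\nu_i(\dd\beta')=\nu_i(c_2)-a_i\ge-a_i/2\ge-z_i$. Proposition~\ref{poles} gives the first statement.

Suppose the residue along $E_i$ is nonzero. It is a section of $\sO_{E_i}(\rd Z)$, which has degree at most $Z\cdot E_i\le0$. So $Z\cdot E_i=0$, the residue has no zeros, and $z_j$ is an integer for each neighbour $E_j=\{x=0\}$. At a point of $E_i\cap E_j$ we thus have
\[ \beta'=x^{-z_j}t^{-z_i}(A\dlog t+B\dlog x),\qquad A(0)\ne0. \]
Since $c_2\beta'$ is holomorphic on $Y$, we must have $\nu_i(c_2)>z_i$, and so $\nu_i(\dd\beta')>-z_i$. This forces $z_iB(0)=z_jA(0)\ne0$. Hence the residue along $E_j$ is nonzero too. By connectedness $Z\cdot E_j=0$ for all $j$, contradicting $Z\ne0$.
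\end{proof}

We will use monomial valuations $\nu$ in local coordinates $(x,t)$, on $Y'$ or on a local finite cover. Forms are expanded in the basis $\dlog x,\dlog t$, and we set $\nu(v)=\nu(\beta)-\nu(\sigma)$. The identity $\sigma=\beta\wedge\beta'$ gives
\begin{equation}\label{frame}
\nu(v)\le-\nu(\beta').
\end{equation}

\begin{clm}\label{trop}
Let $\nu$ have positive, rationally independent weights, and suppose that the exponent vectors of the initial monomials of $\beta$ and $c$ are linearly independent. If $\nu(v)+\nu(c)<\nu(I)$, then $\nu(v)=\nu(c)$.
\end{clm}

\begin{proof}
The initial term of $\beta$ is a monomial times a nonzero constant covector. This covector cannot be proportional to both exponent vectors. So $\nu(\dd\beta)=\nu(\beta)$ or $\nu(\dd c\wedge\beta)=\nu(c)+\nu(\beta)$. In other words, $\nu(\dv v)=\nu(v)$ or $\nu(v(c))=\nu(v)+\nu(c)$. Since $v(c)\in c\m+I$, in both cases some element of $\m$ has value $\nu(v)$. Hence
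\[ \nu(v)\ge\min\{\nu(c),\nu(J)\},\qquad\text{and}\qquad\nu(J)\ge\nu(I)/2. \]
The hypothesis now forces $\nu(c)<\nu(I)/2$. So $\nu(c)\le\nu(v)\le\nu(\dv v)=\nu(c)$.
\end{proof}

\subsection*{Step 4: End of proof}

Call a component $E_i$ of $E'$ \emph{polar} if $\nu_i(c\beta)<0$. There is at least one. Otherwise $\dd(c\beta)$ would have logarithmic poles on $Y'$, hence on $Y$, and then $cv\in M$, contrary to~\eqref{MJ}.

\emph{Case 1: All components are polar.}
Take a point where the strict transform of $\{c=0\}$ meets $E'$. It is not a corner. Pass to the smooth local cover, extract a root of even order of the equation of $E'$, and straighten a Puiseux branch of $\{c=0\}$. We obtain coordinates $(x,t)$ and an even integer $n>0$ such that
\[ \sigma=(\text{unit})\cdot t^{-n}\dlog t\wedge\dd x,\qquad I\subset(t^n),\qquad c\in(xt). \]
By Claim~\ref{half}, the form $t^{n/2}\beta'$ is holomorphic.

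For $\rho\ge0$, let $\nu_\rho(t)=1$ and $\nu_\rho(x)=\rho$. The functions $F(\rho)=\nu_\rho(v)$ and $G(\rho)=\nu_\rho(c)$ are continuous, $G$ is strictly increasing, and $G(\rho)>\rho$. Polarity means that $F(0)+G(0)<n$, and~\eqref{frame} gives
\begin{equation}\label{strict}
F(\rho)<n/2\qquad\text{for }\rho>0.
\end{equation}
For irrational $\rho\in(0,n/2)$ we get $\nu_\rho(\beta)=F(\rho)-n+\rho<0$. So the initial monomial of $\beta$ has nonnegative exponent in $x$ and negative exponent in $t$, while both exponents for $c$ are positive. By Claim~\ref{trop}, for such $\rho$ the inequality $F(\rho)+G(\rho)<n$ implies $F(\rho)=G(\rho)$.

Taking $\rho$ small, we find $G(0)<n/2$. Let $\rho_0\in(0,n/2)$ satisfy $G(\rho_0)=n/2$. By~\eqref{strict} we have $F+G<n$ on $(0,\rho_0)$, so $F=G$ there. Thus $F(\rho_0)=n/2$, contradicting~\eqref{strict}.

\emph{Case 2: A polar component $E_1$ meets a non-polar component $E_2$.}
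At such a corner, the exponent vectors of $\beta$ and $c$ are independent. For a monomial valuation $\nu$ close to $\nu_1$, we have $\nu(v)+\nu(c)<-\nu(\sigma)\le\nu(I)$. Choosing rationally independent weights, we get $\nu_i(v)=\nu_i(c)$ for $i=1,2$ from Claim~\ref{trop}. As $E_1$ is polar and $E_2$ is not, this gives $\nu_1(c)<z_1$ and $\nu_2(c)\ge z_2$. By~\eqref{frame} and Claim~\ref{half}, we conclude that
\[ \nu_2(c)=z_2,\qquad\nu_2(c\beta)=0. \]
Let $\psi$ be the residue of $c\beta$ along $E_2$, a rational function on $E_2$. By Claim~\ref{half}, the form $c\beta'$ is holomorphic near $E_2$, except at corners with components $E_j$ for which $n_j=a_j-2\nu_j(c)$ is positive. (At quotient points, this is meant on the smooth cover.) So it restricts to a differential $\varpi$ on $E_2$ with poles at those corners only. There is at least one of them, since $n_1>0$.

At such a corner, write $E_j=\{x=0\}$ and $E_2=\{t=0\}$. Then $c^2\sigma$ is a unit times $x^{-n_j}\dlog t\wedge\dlog x$. Also $I\subset(xc^2)$, and $J\subset(xc)$ because $J^2\subset I$. So~\eqref{inv} gives
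\[ \dd(c\beta)=(1+\lambda+O(x))\,c^2\sigma=(1+\lambda+O(x))\,c\beta\wedge c\beta'. \]
Take Poincar\'e residues along $E_2$. The first equality shows that $\psi$ has a pole of order exactly $n_j$. The second reads $-\dd\psi=(1+\lambda+O(x))\psi\varpi$. Hence $\varpi$ has residue $n_j/(1+\lambda)$. The sum of these numbers is nonzero, contradicting the residue theorem on $E_2$. This completes the proof of Theorem~\ref{main}. \qed

\section{Proof of Theorem~\ref{example}}

\subsection*{Step 1: An orbifold curve of genus two}

The following constants are chosen to solve the equations of Step~2. Define real numbers $B_+>B_-$ by
\[ B_++B_-=-4536,\qquad 1/B_++1/B_-=556/441, \]
so that $0<B_+<1$ and $B_-<-4536$. Put
\[ A=7184,\qquad r=10437,\qquad r_\pm=(9B_\pm-462)/4,\qquad A_\pm=r_\pm^2/B_\pm. \]
Then $r_\pm\ne0$, $r_++r_-=-r$ and $A_++A_-=-A$. The number $d=(A_+-A_-)/A$ is different from $0$ and $\pm1$.

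Let $p(z)=\sqrt{d^2-1}\,(1+\mu z^2)$ with $\mu\gg0$. The nonzero critical values of $(z-1)p(z)^2$ tend to $1-d^2$ and $\infty$ as $\mu\to\infty$. Hence
\[ y^2=d^2+(z-1)p(z)^2 \]
defines a smooth projective curve $C$ of genus two, with one point $\infty$ at infinity. Consider the points $P=(1,-d)$ and $P_\pm=(0,\pm1)$, and the divisors $K=P_++P_-$ and $\Lambda=\{p(z)=0,\ y=d\}$. The divisor $\Lambda$ consists of two non-conjugate points, different from $P$, $P_\pm$ and $\infty$. In particular $h^0(\Lambda)=1$. Writing $(\cdot)$ for divisors, the function $\gamma=(y-d)/(z-1)$ has $(\gamma)=2\Lambda-P-3\infty$, and $(z)=K-2\infty$. Set
\[ \omega_1=\frac A2\cdot\frac{\gamma\,\dd z}{zy},\qquad\omega_0=\frac rA\,\omega_1+\mu'\,\frac{p(z)\,\dd z}{zy}. \]
The residues of $\omega_1$ at $P,P_\pm$ are $A,A_\pm$. Choose $\mu'$ so that those of $\omega_0$ are $r,r_\pm$. We have $(\omega_1)=2\Lambda+\infty-P-K$ and $(\omega_0)\ge\Lambda-P-K$.

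Consider the $\Q$-divisor $L=\Lambda-\frac37P-\frac35K$ of degree $13/35$. With a variable $\tau$, let $\sL_l=\sO_C(\rd{lL})\tau^l$ and $Y_0=\operatorname{Spec}_C\bigoplus_{l\ge0}\sL_l$. An expression $\varphi\tau^l$ has \emph{weight} $l$ and divisor $(\varphi)+lL$. Define
\[ s_1=\frac{z^3\tau^4}{\gamma^2},\quad s_2=\frac{z^4\tau^6}{\gamma^3},\quad f_1=s_1\tau,\quad\eta=\frac{\omega_1}{s_1s_2\tau^2},\quad f_2=\frac{\omega_0}{f_1\eta}. \]
The weights of $s_1,s_2$ are $k_1=4$ and $k_2=6$, that of $f_i$ is $k_i+1$, and that of $\eta$ is $-12$. The divisors are
\begin{gather*}
(s_1)=\tfrac27P+\tfrac35K,\qquad(s_2)=\tfrac37P+\tfrac25K+\infty,\qquad(\eta)=-\tfrac67P-\tfrac45K,\\
(f_1)=\Lambda-\tfrac17P,\qquad(f_2)\ge-\tfrac15K.
\end{gather*}
By construction,
\begin{equation}\label{omegas}
f_1f_2\eta=\omega_0,\qquad f_1^2s_2\eta/s_1=\omega_1,\qquad f_2^2s_1\eta/s_2=\omega_0^2/\omega_1,
\end{equation}
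and the last form has residue $B_\pm$ at $P_\pm$.

Multiplication by $\eta$ makes $H^1(\sL_l)$ Serre dual to $H^0(\sL_{12-l})$. The divisors $\rd L$ and $\rd{2L}$ have degree $-1$. For $l=3,4,5,6$, the divisor $\rd{lL}$ is linearly equivalent to $\Lambda-P-\infty$, $0$, $\Lambda-P$, $\infty$, respectively. With Riemann--Roch we obtain
\begin{equation}\label{table}
\begin{array}{c|ccccccccccccc}
l&0&1&2&3&4&5&6&7&8&9&10&11&12\\\hline
h^0(\sL_l)&1&0&0&0&1&0&1&0&2&1&2&2&2
\end{array}
\end{equation}
In particular, $H^1(\sL_l)=0$ for $l\ge7$, except for $l=8,12$. For $N=\frac27P+\frac25K$, put $\sL'_l=\sO_C(\rd{lL-N})\tau^l$. Then
\begin{equation}\label{surj}
H^1(\sL'_l)=0\qquad\text{for $l=9$ and for $l\ge13$.}
\end{equation}
Indeed, the dual divisor $\rd{(12-l)L+N}$ is equivalent to $\Lambda-\infty$ for $l=9$ and to $K-\Lambda$ for $l=13$, and it has negative degree for $l\ge14$.

Let $\theta=\tau\partial_\tau$ and $\sigma=\dlog\tau\wedge\eta$, so that $\sigma(\theta,w)=\eta(w)$. Over a small disc around $P$ or $P_\pm$, the surface $Y_0$ is the quotient of a smooth \emph{chart} by a cyclic group of order $n=7$ or $n=5$, respectively. The chart has coordinates $(x,t)$, where $x^n$ is a coordinate on $C$ and $t=x^3\tau\cdot(\text{a unit in }x^n)$. We choose the unit so that $\eta=t^{-12}\dd x$. The monomial $x^et^l$ is invariant if and only if $n\mid e+3l$. All objects on the charts will be invariant. The part of $Y_0$ over $C\setminus\{P,P_\pm\}$ is called the \emph{outer part}.

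For $h$ of weight $j$, the Hamiltonian field $X_h$ is defined by $X_h(\varphi)\sigma=\dd h\wedge\dd\varphi$. It has weight $j+12$ and preserves $\sigma$. In a chart, $X_h=t^{12}(jh\,\partial_x-\partial_xh\cdot\theta)$. For $\varphi$ of weight $l$ and a vector field $\xi$ of weight $m$, we have
\begin{equation}\label{rules}
\eta(X_h)=jh,\qquad\dv(\varphi\theta)=(l-12)\varphi,\qquad[\xi,\varphi\theta]=\xi(\varphi)\theta-m\varphi\xi.
\end{equation}
A field $w=t^l(\varphi(x)\theta+\psi(x)\partial_x)$ has $\eta(w)=t^{l-12}\psi$ and $\dv w=t^l((l-12)\varphi+\psi')$. So for $l\ne12$ it is holomorphic if and only if $\eta(w)$ and $\dv w$ have no pole along $x=0$.

We only consider germs along the zero section $C$. Let $\sO$ be the sheaf of functions and $\sT$ the sheaf of vector fields tangent to $C$, and let $F^l$ denote divisibility by $t^l$ in these sheaves. Then $\operatorname{gr}^l\sO=\sL_l$, and there is an exact sequence
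\begin{equation}\label{gr}
0\longrightarrow\sL_l\xrightarrow{\ \cdot\theta\ }\operatorname{gr}^l\sT\xrightarrow{\ \eta\ }\sL_{l-12}\longrightarrow0.
\end{equation}
Given $\xi\in F^m\sT$, $m\ge1$, over small annuli around the three points, we can \emph{reglue} the surface by the time-one flow of $\xi$. A field $w$ coming from the outer part is then read in the chart as $w+[\xi,w]+\frac12[\xi,[\xi,w]]+\cdots$. This does not change the sheaves $F^l/F^{l+m}$. In particular $C^2=-13/35$ on every surface so obtained, and $C$ can be contracted to a normal point~\cite{Gra62}. By the theorem on formal functions and~\eqref{gr},
\begin{equation}\label{formal}
H^1(F^{13}\sO)=0,\qquad H^1(F^l\sT)=0\quad\text{for }l\ge25.
\end{equation}

\begin{lem}\label{residue}
Suppose that holomorphic functions on the outer part and on the charts agree modulo $F^{12}$ on the overlaps. Then their differences define the zero class in $H^1(\sL_{12})$.
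\end{lem}

\begin{proof}
On each of our surfaces, $\sigma$ will be a global $2$-form with the same leading term as on $Y_0$. Multiply the functions by $\sigma$ and integrate over small tori lying over the three annuli. The integrals of the chart functions vanish, and by Stokes' theorem those of the outer function add up to zero. So the differences, multiplied by $\eta$, have residue sum zero.
\end{proof}

\subsection*{Step 2: A frame to second order}

Put $\kappa=385/8$. On the outer part, consider
\[ v_1=(s_1+f_1+g_1)\theta,\qquad v_2=(s_2+f_2+g_2)\theta+X_{11\kappa/(4s_1)}, \]
where $g_i$ has weight $k_i+2$ and is yet to be found. Then $\sigma(v_1,v_2)\equiv-11\kappa$ modulo $F^1$. In each chart, put
\[ h=\varepsilon x^{-2}t^{-11},\qquad u=\varepsilon x^{-3}t,\qquad e_i=f_i+X_h(s_i),\qquad h'=-\frac{11he_1}{20s_1}, \]
with a constant $\varepsilon$ depending on the point. Note that $X_h=u(2\theta-11x\partial_x)$. Reglue by $X_h+X_{h'}$. In the chart, $v_i$ becomes $s_i\theta+V_i+W_i+\cdots$, where $V_i$ and $W_i$ have weights $k_i+1$ and $k_i+2$. By~\eqref{rules},
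\begin{gather*}
V_i=e_i\theta-s_iX_h,\qquad\eta(V_i)=11hs_i,\qquad\dv V_i=(k_i-11)f_i+(k_i-12)X_h(s_i),\\
\eta(W_1)=11he_1+20h's_1=0,\qquad\eta(W_2)=\frac{11}{s_1}\big(h(s_1e_2-s_2e_1)-\kappa\big),\\
\dv W_i=(k_i-10)g_i+\Phi_i,
\end{gather*}
where
\[ \Phi_i=(k_i-11)X_h(f_i)+(k_i-12)\big(\tfrac12X_h^2(s_i)+X_{h'}(s_i)\big). \]

\begin{clm}\label{order2}
For suitable $\varepsilon\ne0$ and $g_i$, the fields $V_i$ and $W_i$ are holomorphic.
\end{clm}

\begin{proof}
We write $\approx$ when only the terms of lowest possible order in $x$ are kept. The omitted terms are smaller by a factor $x^n$, where $n\ge5$. The orders in $x$ of $(s_1,s_2,f_1,f_2)$ are $(2,3,-1,0)$ at $P$ and $(3,2,0,-1)$ at $P_\pm$. So $\eta(V_i)$ has no pole. Choose $\varepsilon$ such that
\[ f_1\approx16us_1\ \text{ at }P,\qquad f_2\approx12us_2\ \text{ at }P_\pm. \]
Using $X_{h'}\approx(h'/h)u(5\theta-10x\partial_x)$, we find these leading terms:
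\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
&\text{at }P&\text{at }P_\pm\\\hline
X_h(s_1),\ X_h(s_2)&-14us_1,\ -21us_2&-25us_1,\ -10us_2\\
e_1,\ e_2&2us_1,\ f_2-21us_2&f_1-25us_1,\ 2us_2\\
X_h(f_1),\ X_h(f_2)&21uf_1,\ 14uf_2&10uf_1,\ 25uf_2\\
X_h^2(s_i)&-294u^2s_i&-250u^2s_i\\
X_{h'}(s_1),\ X_{h'}(s_2)&0,\ 0&\frac{11}2ue_1,\ -\frac{11}2ue_1s_2/s_1\\
s_2\Phi_1&-1176u^2s_1s_2&-114us_2f_1+2100u^2s_1s_2\\
s_1\Phi_2&-70us_1f_2+882u^2s_1s_2&33us_2f_1-1575u^2s_1s_2
\end{array}
\]
The first row shows that $\dv V_i$ has no pole. By~\eqref{omegas}, the following residues on $C$ are known:
\begin{align*}
\Res_P(us_1f_2\eta)&=r/16,&\Res_P(u^2s_1s_2\eta)&=A/256,\\
\Res_{P_\pm}(us_2f_1\eta)&=r_\pm/12,&\Res_{P_\pm}(u^2s_1s_2\eta)&=B_\pm/144.
\end{align*}
The function $h(s_1e_2-s_2e_1)$ is a power series in $x^n$. Since $h\dlog x=u\eta$, its values at $P$ and $P_\pm$ are
\[ 7\Big(\frac r{16}-\frac{23A}{256}\Big)=\kappa,\qquad5\Big(\frac{27B_\pm}{144}-\frac{r_\pm}{12}\Big)=\kappa. \]
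So $\eta(W_2)$ has no pole.

It remains to find $g_i$, holomorphic on the outer part, such that $(k_i-10)g_i$ cancels the principal parts of $\Phi_i$. The obstructions lie in $H^1(\sL_6)$ and $H^1(\sL_8)$, which are dual to $\C s_2$ and $\C s_1$. They vanish, because
\begin{align*}
\sum\Res(s_2\Phi_1\eta)&=-\frac{1176A}{256}+\frac{114r}{12}-\frac{2100\cdot4536}{144}=0,\\
\sum\Res(s_1\Phi_2\eta)&=-\frac{70r}{16}+\frac{882A}{256}-\frac{33r}{12}+\frac{1575\cdot4536}{144}=0.\qedhere
\end{align*}
\end{proof}

For later use, note that $f_1\approx(12r_\pm/B_\pm)us_1$ at $P_\pm$. So at these points
\begin{equation}\label{V}
V_1\approx us_1(\zeta_\pm\theta+11x\partial_x),\qquad V_2\approx11us_2\,x\partial_x,\qquad\zeta_\pm=-1386/B_\pm,
\end{equation}
and $\zeta_+<0<\zeta_-<1$.

\subsection*{Step 3: Higher orders}

From now on we only reglue by fields in $F^3\sT$, and we allow $\sigma$ to be changed by local factors in $1+F^{12}\sO$. For $m\ge2$, an \emph{$m$-frame} is a pair of global sections $v_i$ of $F^{k_i}\sT/F^{k_i+m+1}\sT$ that extends the pair of Step~2 and satisfies
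\[ \sigma(v_1,v_2)\equiv-11\kappa\mod F^{m-1}. \]
Changing local lifts of the $v_i$ by fields $w_i$ of weight $k_i+m+1$ changes $\sigma(v_1,v_2)$ by $s_1\eta(w_2)-s_2\eta(w_1)$ modulo $F^m$. These expressions fill out $\sL'_{m-1}$. So the definition makes sense, and $\sigma(v_1,v_2)+11\kappa$ defines a section of $\sL_{m-1}/\sL'_{m-1}$, the \emph{defect}. It is computed in the three charts modulo $x^2$. It vanishes if and only if there are local lifts with $\sigma(v_1,v_2)\equiv-11\kappa$ modulo $F^m$.

For $m\le8$, the sheaf $\sL_{m-1}/\sL'_{m-1}$ is zero if $m=2,5,7$, is supported at $P$ if $m=3,8$, and is supported at $P_\pm$ if $m=4,6$. Its nonzero stalks have dimension one. In particular, Claim~\ref{order2} provides a $2$-frame without defect.

\begin{clm}\label{extend}
Let $m\ge3$. If there is an $(m-1)$-frame without defect, then after regluing there is an $m$-frame.
\end{clm}

\begin{proof}
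Choose lifts on the outer part and on the charts with $\sigma(v_1,v_2)\equiv-11\kappa$ modulo $F^{m-1}$. Their differences $w_i\in\operatorname{gr}^{k_i+m}\sT$ over the annuli satisfy $s_1\eta(w_2)=s_2\eta(w_1)$. By~\eqref{rules}, regluing by $\xi\in F^m\sT$ with leading term satisfying $\eta(\xi)=\eta(w_1)/(ms_1)$ kills both $\eta(w_i)$. If $m\ne12$, we can take $\xi$ Hamiltonian, so that $\sigma$ remains global. If $m=12$, the local forms $\sigma$ now differ by the factor $1+\dv\xi$ modulo $F^{13}$. In weight zero $(\dv\xi)\eta=\dd(\eta(\xi))$ has no residue, so by~\eqref{formal} they can be matched using factors in $1+F^{12}\sO$.

Now $w_i=o_i\theta$, where $o_i$ defines a class in $H^1(\sL_{k_i+m})$. This group is zero unless $k_i+m$ is $8$ or $12$. In the first case $i=1$ and $m=4$. The local functions $(\dv v_1)^2$ then differ by $64s_1o_1$ modulo $F^{13}$. By Lemma~\ref{residue} and Serre duality, the class of $o_1$ is zero. So unless $k_i+m=12$, we can match the lifts by adding multiples of $\theta$. This does not change $\sigma(v_1,v_2)$ modulo $F^{m-1}$.

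For $l=12$, the connecting map $H^0(\sL_0)\to H^1(\sL_{12})\cong\C$ of~\eqref{gr} is nonzero. Otherwise there would be a field $w$ of weight $12$ on $Y_0$ with $\eta(w)=1$. Then $-\iota_w\sigma=\dlog\tau+\psi$ for a meromorphic differential $\psi$ on $C$ with residue sum $-\deg L\ne0$, which is absurd. Hence the lifts can also be matched when $k_i+m=12$, that is, for $m=6,8$. This may change $\sigma(v_1,v_2)$ by an element of $H^0(\sL_{m-2})$, which is $\C s_1$ or $\C s_2$. We undo the change by multiplying $v_2$ by $1+\lambda\dv v_j$, for suitable $j$ and $\lambda\in\C$.
\end{proof}

\begin{clm}\label{defect}
Let $m\ge3$. If there is an $m$-frame, then after regluing there is one without defect.
\end{clm}

\begin{proof}
Reglue by a field $\xi$ of weight $m$ that preserves $\sigma$, and add $\varphi_i\theta$ to $v_i$ on the outer part, where $\varphi_i$ has weight $k_i+m$. In the charts, $v_i$ changes by
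\[ U_i=(\varphi_i+\xi(s_i))\theta-ms_i\xi. \]
If the $U_i$ are holomorphic, we get a new $m$-frame, because $s_1\eta(U_2)=s_2\eta(U_1)$. The defect changes by $D=\sigma(U_1,V_2)+\sigma(V_1,U_2)$. We show that $D$ can be prescribed modulo $x^2$.

For $\xi=0$ and $\varphi_i\in H^0(\sL_{k_i+m})$, we have $D=11h(s_2\varphi_1-s_1\varphi_2)$. Here $hs_1$ has order zero in $x$ at $P$, and $hs_2$ has order zero at $P_\pm$. By~\eqref{surj}, we can prescribe both $\varphi_i$ modulo $x^2$ if $m\ge9$, and $\varphi_2$ if $m=3,8$. Only $m=4,6$ remain, and there we take $\xi=0$ at $P$.

For $m=4$, take $\varphi_i=0$ and $\xi=u'(\theta-8x\partial_x)$ at $P_\pm$, with $u'=\varepsilon_\pm x^{-2}t^4$. Then
\[ U_1\approx u's_1(-24\theta+32x\partial_x),\qquad U_2\approx u's_2(-14\theta+32x\partial_x) \]
are holomorphic. By~\eqref{V}, $D\approx(32\zeta_\pm-110)hu's_1s_2$. This is a nonzero multiple of $\varepsilon_\pm xt^3$, and the two constants $\varepsilon_\pm$ are free.

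For $m=6$, let $\psi=\dd z/(zy)$, which has residue $\pm1$ at $P_\pm$. Take $\varphi_1=\lambda_1s_1\psi/(s_2\eta)$ and $\varphi_2=12\lambda_2\psi/\eta$, with $\lambda_i\in\C$. Then $\varphi_1$ is holomorphic, and $\varphi_2$ has at most simple poles in $x$ at $P_\pm$ and no others. Take $\xi=u'(2\theta-6x\partial_x)$, where $u'=\varepsilon_\pm x^{-3}t^6$ is determined by $\varphi_2\approx12u's_2$. Then
\[ U_1\approx\varphi_1\theta+u's_1(-22\theta+36x\partial_x),\qquad U_2\approx36u's_2\,x\partial_x \]
are holomorphic, and
\[ D\approx\pm5\big(11\lambda_1+(36\zeta_\pm-242)\lambda_2\big)us_1. \]
Since $\zeta_+\ne\zeta_-$ and $us_1$ has order zero in $x$, both values can be prescribed.
\end{proof}

\subsection*{Step 4: The singularity and its invariants}

By Claims~\ref{extend} and~\ref{defect}, finitely many regluings produce a surface germ $Y'$ along $C$ with a $20$-frame. By~\eqref{formal}, it lifts to holomorphic vector fields $v_1,v_2$. The function $\sigma(v_1,v_2)$ equals $-11\kappa\ne0$ on $C$. So, after shrinking, $v_1$ and $v_2$ trivialize the tangent bundle of $Y'\setminus C$. Let $(X,0)$ be the contraction of $C$. Since $\sT_X$ is reflexive, it is free.

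Resolving the three cyclic quotient points of $Y'$ attaches three chains of rational curves to $C$. Hence $g=2$ and $b=0$, and in particular $X$ is singular.

The generator $\sigma$ of $\omega_X$ has a pole of order $13$ along $C$, and $Y'$ has rational singularities. Thus $p_g=\dim R/F^{13}R$. Every element of $H^0(\sL_l)$, $0\le l\le12$, is the leading term of a function in $R$. For $l=0,4,6$, use $1$, $\dv v_1$ and $\dv v_2$. For $l\ge8$, the only possible obstruction lies in $H^1(\sL_{12})$, and it vanishes by Lemma~\ref{residue}. Adding up~\eqref{table}, we get $p_g=12$.

Finally, let $v\in F^{12}\sT$ be a global field. Then $\dd(\iota_v\sigma)$ has a logarithmic pole along $C$. The pair $(Y',C)$ is log canonical, so $\iota_v\sigma$ extends to a resolution by Fact~\ref{SvS}. Therefore
\[ q\le\dim R/F^8R+\dim R/F^6R=3+2. \]
Equality holds by Theorem~\ref{main}. This completes the proof of Theorem~\ref{example}. \qed

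\end{document}
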